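\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}

\newcommand{\qed}{\hfill$\Box$}
\newcommand{\proof}{\medskip \noindent {\bf Proof:}\qquad}
\newcommand{\K}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\title{On a one-round inequality for the past-average strategy
  in the bounded forecasting game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In the bounded forecasting game of Shafer and Vovk (2001), Kumon and
  Takemura (2005) showed that betting in proportion to the past
  average weakly forces the strong law of large numbers (SLLN) at the
  rate $O(\sqrt{\log n/n})$.  We prove their theorem, for the same
  strategies and with the same constant, from one elementary
  inequality about a single round.  The same inequality gives their
  one-sided theorem, with the constant $\sqrt{3/2}$ lowered to the
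  sharp value $1$, and their theorem in general dimension.
\end{abstract}

\section{Introduction}

In the game-theoretic probability of Shafer and Vovk (2001), a limit
law is proved by exhibiting a strategy which makes Skeptic rich on
every path violating the law.  For SLLN with bounded moves, Kumon and
Takemura (2005) showed that it is enough to stake a fraction of the
capital proportional to the average of Reality's moves so
far.\footnote{All references to that paper are to its arXiv version
  dated November 2005.}

Their proof works with the whole history of the game.  It rests on an
exact formula for $\sum_i \bar x_{i-1}x_i$, which they obtain by
expanding a quadratic form in $n$ variables and collecting
coefficients.  Horikoshi and Takemura (2008, Section 2.1) remarked
that the formula also follows from squaring the recursion for the
partial sums.  With this shortcut it is the simplest earlier proof
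known to us.  One still has to derive the formula, estimate its terms,
and cancel a weighted sum of the $\bar x_i^2$ against a second such sum.

In this paper we do without the formula and without both sums.  We
compare the logarithm of the capital directly with $(n+1)\bar x_n^2$
and check in one line that, suitably scaled, their difference falls by
at most $1/n$ from time $n$ to time $n+1$.

Several ideas are borrowed.  The bound $\log(1+t)\ge t-t^2$ is used as
in Chapter 3 of Shafer and Vovk (2001) and in Kumon and Takemura
(2005), and we square the same recursion as Horikoshi and Takemura
(2008).  Comparing the capital round by round with a potential is
standard in online learning.  In particular Orabona and P\'al (2016)
do this for betting, with Gaussian and Gamma-function potentials and
the strategies derived from them, which differ from the one considered
here.  What we add is a potential for which the past-average strategy
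can be checked at sight, with no loss in the constant.

Section \ref{sec:game} recalls the game and explains the choice of
potential.  Section \ref{sec:slln} contains the whole proof of the
main theorem.  Sections \ref{sec:one-sided} and \ref{sec:linear} apply
it to one-sided and multivariate protocols.  The Appendix shows that
the constant $1$ is sharp.

\section{A potential for the bounded forecasting game}
\label{sec:game}

The game is that of Section 3.2 of Shafer and Vovk (2001).

\medskip
\noindent
\textsc{Bounded Forecasting Game}\\
\textbf{Protocol:}\\
\hspace*{1em}$\K_0:=1$.\\
\hspace*{1em}FOR $n=1,2,\dots$:\\
\hspace*{3em}Skeptic chooses $M_n\in\mathbb{R}$.\\
\hspace*{3em}Reality chooses $x_n\in[-1,1]$.\\
\hspace*{3em}$\K_n:=\K_{n-1}+M_nx_n$.\\
\hspace*{1em}END FOR

\medskip
\noindent
Put $\bar x_n=(x_1+\dots+x_n)/n$ and $\bar x_0=0$.  The strategy of
Kumon and Takemura is
\begin{equation}
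\label{eq:strategy}
M_n=c\,\bar x_{n-1}\K_{n-1},\qquad 0<c\le 1/2 .
\end{equation}
Under it $\K_1=1$ and $\K_{n+1}=\K_n(1+c\,\bar x_nx_{n+1})$, so the
capital is always positive.

This paragraph is only motivation and is not used in the proofs.
Write $a=\bar x_n$ and $x=x_{n+1}$.  In one round $(2/c)\log\K_n$
gains at least $2ax-a^2$, so we want a function of $n$ and $\bar x_n$
whose increment is not much larger than this.  The natural candidate
is $n\bar x_n^2$, with increment
\[
2ax-a^2+\frac{(x-a)^2}{n+1}.
\]
It corresponds to the familiar analysis of following the leader under
square loss (see Section 3.2 of Cesa-Bianchi and Lugosi (2006)).  But
$(x-a)^2$ can be as large as $4$, and this bound would give $2$ instead
of $1$ in (\ref{eq:condition}) below.  For $(n+1)\bar x_n^2$ the
increment is
\[
2ax-a^2+\frac{x^2-\bar x_{n+1}^2}{n},
\]
and now the excess is at most $1/n$.

\section{Weakly forcing SLLN by a one-round inequality}
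\label{sec:slln}

The following is Theorem 3.1 of Kumon and Takemura (2005).

\begin{theorem}
\label{thm:main}
Let Skeptic follow (\ref{eq:strategy}) with $0<c\le1/2$.  Then
$\limsup_n\K_n=\infty$ on every path $\xi=x_1x_2\dots$ satisfying
\begin{equation}
\label{eq:condition}
\limsup_n\frac{\sqrt n\,|\bar x_n|}{\sqrt{\log n}}>1 .
\end{equation}
\end{theorem}

\proof
Let $n\ge1$ and write $a=\bar x_n$, $b=\bar x_{n+1}$, $x=x_{n+1}$.  Then
\begin{equation}
\label{eq:step}
(n+2)b^2\le\frac{(na+x)^2}{n}\le na^2+2ax+\frac1n
\le(n+1)a^2+\frac2c\log(1+cax)+\frac1n .
\end{equation}
The first inequality holds because $(n+1)b=na+x$ and
$n(n+2)\le(n+1)^2$.  The second holds because $x^2\le1$.  The third is
the bound\footnote{The derivative of $\log(1+t)-t+t^2$ is
  $t(1+2t)/(1+t)$, so on $[-1/2,1/2]$ this function is smallest at
  $t=0$, where it vanishes.}
$t\le\log(1+t)+t^2$, $|t|\le1/2$, applied to $t=cax$, for which
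$(2/c)t^2=2ca^2x^2\le a^2$.

Since $1+cax=\K_{n+1}/\K_n$, (\ref{eq:step}) says that
$(2/c)\log\K_n-(n+1)\bar x_n^2$ falls by at most $1/n$ from time $n$
to time $n+1$.  At time $1$ it equals $-2x_1^2\ge-2$.  As
$\sum_{i=1}^{n-1}1/i\le1+\log n$, we get
\begin{equation}
\label{eq:bound}
\frac2c\log\K_n\ \ge\ (n+1)\bar x_n^2-\log n-3,\qquad n\ge1 .
\end{equation}
Under (\ref{eq:condition}) there is $\delta>0$ with
$n\bar x_n^2\ge(1+\delta)\log n$ for infinitely many $n$, and along
these $n$ the right-hand side tends to infinity.
\qed

\begin{remark}
For comparison, the earlier proof first establishes
\[
\sum_{i=1}^n \bar x_{i-1}x_i
=\frac12\sum_{i=2}^n\frac{i}{i-1}\bar x_i^2+\frac n2\bar x_n^2
-\frac12\Bigl(x_1^2+\sum_{i=2}^n\frac{x_i^2}{i-1}\Bigr).
\]
It then removes the weights from the first sum on the right and
adjusts its range, in order to absorb the accumulated error
$\sum_i\bar x_{i-1}^2$ from the logarithm.  It arrives at
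(\ref{eq:bound}) with $n$ in place of $n+1$.  In (\ref{eq:step}) the
error $a^2$ just turns $na^2$ into the potential $(n+1)a^2$ in the
round where it occurs, and only $1/n$ is left to be summed.
\end{remark}

\section{One-sided strategies}
\label{sec:one-sided}

Write $u^+=\max(u,0)$ and $u^-=\max(-u,0)$.  For a Skeptic who may
only buy, or only sell, Kumon and Takemura consider
\[
\mathcal{P}^+:\ M_n=c\,\bar x_{n-1}^+\K_{n-1},\qquad
\mathcal{P}^-:\ M_n=-c\,\bar x_{n-1}^-\K_{n-1}.
\]
Their Theorem 4.1 is the following statement with $\sqrt{3/2}$ in
place of $1$.  Their argument cuts the path into blocks on which
$\bar x_n$ has constant sign.  With (\ref{eq:step}) no blocks are needed.

\begin{theorem}
\label{thm:one-sided}
Let $0<c\le1/2$.  Under $\mathcal{P}^+$, $\limsup_n\K_n=\infty$ on
every path with $\limsup_n\sqrt n\,\bar x_n/\sqrt{\log n}>1$.  Under
$\mathcal{P}^-$, the same holds on every path with
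$\liminf_n\sqrt n\,\bar x_n/\sqrt{\log n}<-1$.
\end{theorem}

\proof
For $\mathcal{P}^+$ take $a=\bar x_n^+$, $b=\bar x_{n+1}^+$ and
$x=x_{n+1}$.  As in the usual analysis of regret matching (Hart and
Mas-Colell (2000)), we have
\[
0\le(n+1)b=(n\bar x_n+x)^+\le(na+x)^+\le|na+x| .
\]
This suffices for the first inequality in (\ref{eq:step}), and the
other two are unchanged.  Again $\K_1=1$ and $\K_{n+1}/\K_n=1+cax$.
Hence (\ref{eq:bound}) holds with $\bar x_n^+$ in place of $\bar x_n$,
and the conclusion follows as before.  For $\mathcal{P}^-$, replace
every $x_n$ by $-x_n$.
\qed

\section{Linear protocol in general dimension}
\label{sec:linear}

Now let $M_n$ and $x_n$ belong to a real Hilbert space with inner
product $u\cdot v$, where $\Vert x_n\Vert\le1$ and
$\K_n=\K_{n-1}+M_n\cdot x_n$.  Let $A$ be a self-adjoint operator with
spectrum in $[c_0,c_1]$, that is,
$c_0\Vert u\Vert^2\le Au\cdot u\le c_1\Vert u\Vert^2$ for all $u$.
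The following is Theorem 5.1 of Kumon and Takemura (2005).

\begin{theorem}
\label{thm:hilbert}
Let $0<c_0\le c_1\le1/2$ and $M_n=A\bar x_{n-1}\K_{n-1}$.  Then
$\limsup_n\K_n=\infty$ on every path with
$\limsup_n\sqrt n\,\Vert\bar x_n\Vert/\sqrt{\log n}>\sqrt{c_1/c_0}$.
\end{theorem}

\proof
Put $c=c_1$ and read the products of vectors in (\ref{eq:step}) in the
inner product $\langle u,v\rangle=(Au\cdot v)/c_1$.  The three
inequalities remain valid, since $\langle x,x\rangle\le1$ and, by
Cauchy--Schwarz, $\langle a,x\rangle^2\le\langle a,a\rangle\le1$.
Also $\K_1=1$ and $\K_{n+1}/\K_n=1+c\langle a,x\rangle$.  Hence
(\ref{eq:bound}) holds with $\bar x_n^2$ replaced by
$\langle\bar x_n,\bar x_n\rangle\ge(c_0/c_1)\Vert\bar x_n\Vert^2$,
and the conclusion follows as before.
\qed

\appendix
\section{Sharpness of the constant}

The proofs above do not depend on this appendix.  Given $0<c\le1/2$,
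we construct a path with $\bar x_n\ge0$ for all $n$, on which the
capital of (\ref{eq:strategy}) never exceeds $1$ although
$\limsup_n\sqrt n\,\bar x_n/\sqrt{\log n}\ge1$.  On this path
$\mathcal{P}^+$ agrees with (\ref{eq:strategy}).  So in Theorems
\ref{thm:main} and \ref{thm:one-sided} the strict inequality cannot
even be replaced by a weak one.

The path is built in stages $k=2,3,\dots$, each beginning at an even
time with average $0$ and capital at most $1$.  Put $\theta=1-1/k$.
Reality first repeats the pair $+1,-1$ until an even time $N$.  In the
pair of rounds $2j+1,2j+2$ the capital is first unchanged and then
multiplied by $1-c/(2j+1)$.  Therefore $\K_N\le CN^{-c/2}$, with $C$
independent of $N$.  Next she plays $+1$ for
$m=\lfloor\theta\sqrt{N\log N}\rfloor$ rounds, during which the
capital grows by a factor of at most
\[
\prod_{j=0}^{m-1}\Bigl(1+\frac{cj}{N+j}\Bigr)
\le\exp\Bigl(\frac{cm^2}{2N}\Bigr)\le N^{c\theta^2/2}.
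\]
Finally she plays $-1$ for $m$ rounds, which returns the average to
$0$ and does not increase the capital.  At time $n=N+m$ the ratio
$\sqrt n\,\bar x_n/\sqrt{\log n}$ equals $m/\sqrt{n\log n}$, which
tends to $\theta$ as $N\to\infty$.  Choose $N$ so large that this
ratio exceeds $1-2/k$ and $CN^{-c(1-\theta^2)/2}\le1$.  Then the
capital is at most $1$ throughout the stage, and the resulting path
has the stated properties.

\end{document}
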